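\documentclass[a4paper]{article}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Enclosing Any Two Points in a Disk with Two Ninths of the Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ points in the plane. Neumann-Lara and Urrutia
showed that $S$ has two points such that every disk containing both of them
contains a constant fraction of $S$. Since 1989, the best possible fraction
has been known to lie between $1/2-1/\sqrt{12}\approx 0.2113$ and $1/4$,
and Urrutia conjectured that it is $1/4$. We disprove this conjecture: for
every $n$, we construct $n$ points any two of which lie in a disk with at
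most $\lceil 2n/9\rceil+1$ of the points. This bound is exact for all
$n\le 22$. For the version with two colors, we lower the upper bound from
$1/5$ to $1/6$.

The same pattern gives $15$ pairwise intersecting pseudo-disks that cannot
be stabbed by four points. Thus, the four-point theorem of Danzer and
Stach\'o does not extend from disks to pseudo-disks.
\end{abstract}

\section{Introduction}

The \emph{circle containment problem} is one of the basic extremal
questions about points and disks: given a set $S$ of $n$ points in the
plane, find two points of $S$ such that every disk that contains them
contains many points of $S$. Let $\Pi(n)$ be the largest number of points
that can always be guaranteed. Here, disks are closed, and the two points
themselves are counted. Equivalently, $\Pi(n)$ is the smallest integer $d$
for which there is an $n$-point set any two of whose points lie in a disk
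with at most $d$ points of the set. Nothing changes if we require the two
points to lie on the boundary, because a disk that contains two points also
contains a disk whose boundary passes through both.

In 1988, Neumann-Lara and Urrutia~\cite{NU88} introduced the problem and
proved that $\Pi(n)\ge (n-2)/60$. The constant was soon improved by
B\'ar\'any, Schmerl, Sidney, and Urrutia~\cite{BSSU89}, by Hayward,
Rappaport, and Wenger~\cite{HRW89}, and by Hayward~\cite{Hayward89}.
Finally, Edelsbrunner, Hasan, Seidel, and Shen~\cite{EHSS89} used
higher-order Voronoi diagrams to show that
\[
  \Pi(n)\ \ge\ \Big(\frac12-\frac1{\sqrt{12}}\Big)n-O(1)\ \approx\ \frac{n}{4.73}.
\]
Twenty years later, Ramos and Via\~na~\cite{RV09} gave a short proof of
this bound, and they showed that it holds for the inside and the outside of
the circles at once.

On the side of constructions, Hayward, Rappaport, and Wenger~\cite{HRW89}
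placed the points in four clusters and obtained
$\Pi(n)\le\lceil n/4\rceil+1$. Urrutia~\cite{Urrutia02} conjectured that
$n/4$ is the correct value, up to an additive constant; see
also~\cite{CHM21,RV09}. Recent work has considered algorithms~\cite{BET26},
geodesic disks~\cite{BEOST25}, and homothets of convex sets~\cite{BMT26},
but the two bounds from 1989 are still the best ones reported there. The
problem has also been studied for $n/2$ red and $n/2$ blue points, where
the two chosen points must have different colors~\cite{Prodromou07}. For
this version, Claverol, Huemer, and Mart\'inez-Moraian~\cite{CHM21} proved a
lower bound of $(1/2-1/\sqrt8)n-o(n)\approx n/6.83$, and Bose, Esteban,
Orden, Silveira, and Tuttle~\cite{BEOST25} gave an upper bound of
$\lceil n/5\rceil+1$.

Our approach is closely related to a different question. Danzer~\cite{Danzer86} and
Stach\'o~\cite{Stacho81} proved that four points stab any finite set of
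pairwise intersecting disks. To show that three points may not be enough,
Har-Peled, Kaplan, Mulzer, Roditty, Seiferth, Sharir, and
Willert~\cite{HKMRSSW} surround an inner disk by three mutually tangent
disks. They then add slightly rolled copies of the inner disk, so that a
point of tangency cannot serve all the copies. Circle containment is dual to
this setting. If we fix a disk for each pair of points and identify a point
with the set of fixed disks that contain it, we get a pairwise intersecting
family, and we want no element to be covered too often. We have a similar pattern
of three outer objects around an inner one. In the dual setting, the
displaced copies correspond to points on a short segment,
a device that already appears in~\cite{HRW89}. The new step is to replace
the inner cluster by three clusters of half the size that behave like a
non-Helly triple: any two of them share one of our disks, but none of these
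disks contains all three. The inner part then carries $3/2$ times the
weight of an outer cluster.

We prove that $\Pi(n)\le\lceil 2n/9\rceil+1$ for all $n\ge2$, so
Urrutia's conjecture is false. The bound is exact for $n\le22$. We do not
determine the asymptotic constant, which now lies between $0.2113$ and
$0.2223$. With two colors, we obtain the upper bound $n/6+O(1)$. Finally,
we carry the construction back to stabbing and describe $15$ pairwise
intersecting pseudo-disks that need five points.

\section{The Geometry of Sites and Probes}
\label{sec:geometry}

Let $P$ be a finite set of points in the plane, called \emph{sites}. Each
site $p$ has an integer \emph{weight} $w(p)\ge0$ and a line $\ell_p$ that
passes through $p$. A \emph{probe at $p$} is a disk of positive radius that
is tangent to $\ell_p$ at $p$ and has no other site on its boundary. The
\emph{load} of a probe is the total weight of the sites in its interior. In
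particular, the weight of $p$ does not count toward the load of a probe at
$p$.

Fix a finite set of probes. Two distinct sites are \emph{linked} if one of
them lies in the interior of a probe at the other, or if both lie in the
interior of the same probe. The first lemma turns sites into clusters of
points.

\begin{lemma}
\label{lem:clusters}
Suppose that all weights and all loads are at most $k$. Then, there are
pairwise disjoint point sets $S_p$, for $p\in P$, with $|S_p|=w(p)$ and
with the following property. If $x\in S_p$ and $y\in S_q$, where $p$ and
$q$ are equal or linked, then some disk contains $x$, $y$, and at most
$k+1$ points of $S=\bigcup_{p\in P}S_p$ in total.
\end{lemma}

\begin{proof}
Choose $\delta>0$ smaller than the distance between any two sites, and
smaller than the distance from the boundary of any probe to any site that
is not on this boundary. For each site $p$, let $S_p$ consist of $w(p)$
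distinct points of $\ell_p$ within distance $\delta/3$ of $p$. These sets
are pairwise disjoint. The disk of radius $\delta/3$ around $p$ meets $S$
exactly in $S_p$, which settles the case $p=q$.

Now, let $D$ be a probe at a site $s$, and let $u\in\ell_s$ be a point
within distance $\delta/3$ of $s$. We slide $D$ along $\ell_s$ to get the
disk $D^u=D+(u-s)$. This disk meets $\ell_s$ only in $u$, so it contains no
point of $S_s$ other than possibly $u$. If $z\in S_t$ for a site $t\ne s$,
then $z-(u-s)$ is within distance $2\delta/3$ of $t$. By the choice of
$\delta$, it follows that $z\in D^u$ if and only if $t$ is in the interior
of $D$. Thus, $D^u$ contains the sets $S_t$ of all sites $t$ in the
interior of $D$, and at most one further point of $S$. These are at most
$k+1$ points.

If $q$ is in the interior of a probe $D$ at $p$, we take the disk $D^x$.
The case with $p$ and $q$ exchanged is symmetric. If $p$ and $q$ are both
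in the interior of a probe $D$, we take $D$ itself.
\end{proof}

A site has only one line, so all probes at a site must be tangent to each
other. The next lemma provides six sites for which this can be arranged.
Throughout, we identify the plane with $\mathbb{C}$, we write
$\omega=e^{2\pi i/3}$, and we take indices modulo $3$.

\begin{lemma}
\label{lem:six}
There are six sites $a_j=\omega^ja_0$ and $b_j=\omega^jb_0$, for
$j=0,1,2$, with lines through them, and nine probes $C_j=\omega^jC_0$,
$D_j=\omega^jD_0$, and $E_j=\omega^jE_0$, such that
\begin{enumerate}[(i)]
\item $C_j$ is a probe at $a_j$, and the only site in its interior is
$a_{j-1}$;
\item $D_j$ is a probe at $a_j$, and the sites in its interior are exactly
$b_{j+1}$ and $b_{j+2}$; and
\item $E_j$ is a probe at $b_j$, and the only site in its interior is
$a_j$.
\end{enumerate}
Moreover, $a_0=12$, $|b_0|=\sqrt{21}$, and the disks $D_j$ and $E_j$ lie in
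the region $\{z : 0<|z|<28\}$.
\end{lemma}

\begin{proof}
We use the coordinates of the triangular lattice, where $(x,y)$ stands for
the point $z=x+ye^{i\pi/3}$. Then, $|z|^2=N(x,y)=x^2+xy+y^2$, and
multiplication by $\omega$ maps $(x,y)$ to $(-x-y,x)$. The sites are
\begin{align*}
  a_0&=(12,0), & a_1&=(-12,12), & a_2&=(0,-12),\\
  b_0&=(1,-5), & b_1&=(4,1),    & b_2&=(-5,4).
\end{align*}
We have $N(a_j)=144$ and $N(b_j)=21$. Let $C_0$, $D_0$, and $E_0$ be the
sets of points where the functions
\begin{align*}
  f_C&=N(x,y)-233x+235y+2652,\\
  f_D&=N(x,y)-13x-25y+12,\\
  f_E&=N(x,y)-17x+10y+46,
\end{align*}
respectively, are nonpositive. Their values at the sites are as follows.
\[
\begin{array}{c|rrrrrr}
      & a_0 & a_1  & a_2 & b_0  & b_1  & b_2\\ \hline
  f_C & 0   & 8412 & -24 & 1265 & 1976 & 4778\\
  f_D & 0   & 12   & 456 & 145  & -44  & -2\\
  f_E & -14 & 514  & 70  & 0    & 9    & 192
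\end{array}
\]
Each function is $|z|^2$ plus an affine function and takes a negative
value, so it defines a disk of positive radius. The table shows that these
disks have the required sites on their boundaries and in their interiors.

Next, we choose the lines. The affine function $h=11x-13y-132$ vanishes at
$a_0$, and
\[
  f_D=N(x-12,y)+h,\qquad f_C=N(x-12,y)-19h.
\]
Since $N(x-12,y)=|z-a_0|^2$, both $C_0$ and $D_0$ are tangent to the line
$h=0$ at $a_0$. We take this line as $\ell_{a_0}$, and we let $\ell_{b_0}$
be the tangent to $E_0$ at $b_0$. The other lines are obtained by rotation.
Properties (i)--(iii) follow by symmetry.

Finally, $f_D$ and $f_E$ are positive at the origin. Hence, $D_0$ and $E_0$
avoid the origin, and each of them has a radius smaller than the modulus of
its center. The center of the disk $N(x,y)+\lambda x+\mu y+\nu\le0$ has
squared modulus $(\lambda^2-\lambda\mu+\mu^2)/3$. This is $469/3$ for $D_0$
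and $559/3$ for $E_0$, and both numbers are less than $14^2$. Thus, all
points of the two disks have modulus less than $28$.
\end{proof}

\section{Existence of Point Sets Below One Quarter}

It remains to choose the weights.

\begin{theorem}
\label{thm:main}
For every $n\ge2$, there is a set $S$ of $n$ points in the plane such that
any two points of $S$ lie in a disk that contains at most
$\lceil 2n/9\rceil+1$ points of $S$. That is,
\[
  \Pi(n)\le\Big\lceil\frac{2n}{9}\Big\rceil+1.
\]
The set $S$ can be chosen with no three points on a line and no four points
on a circle.
\end{theorem}

\begin{proof}
Set $k=\lceil 2n/9\rceil$, and take the sites and probes from
Lemma~\ref{lem:six}. We assign the weights
\[
  w(a_0)=w(a_1)=w(a_2)=k,\qquad
  w(b_0)=w(b_1)=\lfloor k/2\rfloor,\qquad
  w(b_2)=\lceil k/2\rceil.
\]
The probes $C_j$ and $E_j$ have load $k$. Any two of the sites $b_j$ have
total weight at most $k$, so the probes $D_j$ have load at most $k$.

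All $15$ pairs of sites are linked. The three pairs $a_ja_{j-1}$ are linked
by $C_j$, the six pairs $a_jb_{j+1}$ and $a_jb_{j+2}$ by $D_j$, and the
three pairs $a_jb_j$ by $E_j$. For the three remaining pairs
$b_{j+1}b_{j+2}$, both sites lie in the interior of $D_j$.

Thus, Lemma~\ref{lem:clusters} yields a set of
$4k+\lfloor k/2\rfloor=\lfloor 9k/2\rfloor\ge n$ points, any two of which
lie in a disk with at most $k+1$ points of the set. Deleting points
preserves this property, so we may keep exactly $n$ of them. To achieve
general position, fix one such disk for each pair, and enlarge it slightly
so that it gains no point and has no point on its boundary. A sufficiently
small perturbation of the points then changes none of the containments.
\end{proof}

Since $n/4-2n/9=n/36$ is unbounded, Theorem~\ref{thm:main} refutes the
conjecture that $\Pi(n)=n/4\pm O(1)$. It also rules out the fraction $1/4$
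in the stronger setting of Ramos and Via\~na~\cite{RV09}, where the points
are required on both sides of every circle.

\paragraph{Remark.} As observed in~\cite{BEOST25}, a Euclidean construction
can be placed in a polygon that is so large that all relevant disks are
geodesic disks. Hence, Theorem~\ref{thm:main} and
Theorem~\ref{thm:colors} below also improve the upper bounds for geodesic
disks in a simple polygon.

\section{Two Colors}

If only pairs of different colors matter, and if the three outer clusters
are all red, the probes $C_j$ are no longer needed. This frees one side of
each line $\ell_{a_j}$, and we use it for a second copy of the inner
clusters.

\begin{theorem}
\label{thm:colors}
For every even $n\ge2$, there is a set $S$ of $n/2$ red and $n/2$ blue
points in the plane such that any red point and any blue point lie in a
common disk that contains at most $2\lceil n/12\rceil+1$ points of $S$.
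\end{theorem}

\begin{proof}
Consider the M\"obius transformation $\iota(z)=144/z$. It is an involution,
and it satisfies $\iota(\omega^jz)=\omega^{-j}\iota(z)$ and
$\iota(a_j)=a_{-j}$. We add the three sites $c_j=\iota(b_j)$ to those of
Lemma~\ref{lem:six}. The resulting set of nine sites is invariant under
$\iota$. Since $|c_j|=144/\sqrt{21}>28$, the new sites lie outside all
disks $D_j$ and $E_j$. Thus, these six disks are still probes, with the
same sites in their interiors.

As $D_j$ and $E_j$ avoid the origin, their images under $\iota$ are again
disks. We have $\iota(a_0)=a_0$ and $\iota'(a_0)=-1$, so $\iota(D_0)$ is
tangent to $\ell_{a_0}$ at $a_0$. By rotation, $\iota(D_j)$ is a probe at
$a_{-j}$, and the sites in its interior are exactly $c_{j+1}$ and
$c_{j+2}$. Let $\ell_{c_j}$ be the tangent to $\iota(E_j)$ at $c_j$. Then,
$\iota(E_j)$ is a probe at $c_j$, and the only site in its interior is
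$a_{-j}$.

Set $m=\lceil n/12\rceil$. We give weight $2m$ to each $a_j$, and weight
$m$ to each $b_j$ and each $c_j$. The twelve probes $D_j$, $E_j$,
$\iota(D_j)$, and $\iota(E_j)$ all have load $2m$, and they link each site
$a_j$ to all six sites $b_0,b_1,b_2,c_0,c_1,c_2$. We apply
Lemma~\ref{lem:clusters} with $k=2m$, and we color the clusters of the
sites $a_j$ red and the other clusters blue. There are $6m\ge n/2$ points
of each color, and we delete the surplus.
\end{proof}

\section{Simple Bounds}

We first compare Theorem~\ref{thm:main} with the known lower bound for
small sets. After that, we return to the stabbing problem.

\paragraph{Exact values for up to 22 points.}
The next lemma is the counting argument behind the bound of Edelsbrunner et
al.~\cite{EHSS89}, in the form given by Ramos and Via\~na~\cite{RV09}. We
include the proof because we need the lower-order terms. It relies on the
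following known fact (see~\cite{CS89,RV09}). Given $n$ points in convex
position in $\mathbb{R}^3$, no four of them coplanar, and
$1\le k\le n-2$, there are exactly $2k(n-k-1)$ oriented planes that pass
through three of the points and have precisely $k-1$ points strictly on the
positive side.

\begin{lemma}
\label{lem:count}
Let $k\ge1$ and $n\ge2k+1$. If $\Pi(n)\le k+1$, then
$\binom n2\le 3k(n-k-1)$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $n$ points, any two of which lie in a disk with at most
$k+1$ points of $S$. As in the proof of Theorem~\ref{thm:main}, we may
assume general position. We lift $S$ to the standard paraboloid in
$\mathbb{R}^3$. The lifted points are in convex position, and no four of
them are coplanar. Call an oriented plane \emph{critical} if it is counted
by the fact above.

Fix $p,q\in S$. Some circle through $p$ and $q$ passes through no other
point of $S$ and encloses at most $k-1$ points. It lifts to an oriented
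plane through the images of $p$ and $q$ that has at most $k-1$ points on
its positive side and at least $n-k-1\ge k$ points on its negative side. We
rotate this plane by a full turn around the line through the two images.
The number of points on the positive side changes in steps of one. It rises
from at most $k-1$ to at least $k$ during the first half turn, and it falls
back during the second. Each step between $k-1$ and $k$ happens at a
critical plane. Hence, every pair lies on at least two critical planes.
Every critical plane contains three pairs, so
$2\binom n2\le3\cdot2k(n-k-1)$.
\end{proof}

\begin{corollary}
For $2\le n\le22$, we have $\Pi(n)=\lceil 2n/9\rceil+1$.
\end{corollary}

\begin{proof}
For $(n,k)=(5,1)$, $(10,2)$, $(14,3)$, and $(19,4)$, the inequality in
Lemma~\ref{lem:count} fails, since $10>9$, $45>42$, $91>90$, and $171>168$.
Thus, $\Pi(5)\ge3$, $\Pi(10)\ge4$, $\Pi(14)\ge5$, and $\Pi(19)\ge6$.
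Furthermore, $\Pi(2)=2$, and $\Pi$ is nondecreasing. This matches
Theorem~\ref{thm:main} on the whole range.
\end{proof}

\paragraph{15 pseudo-disks that need 5 stabbing points.}
A family of \emph{pseudo-disks} consists of regions bounded by simple
closed curves, where any two of the curves are either disjoint or cross in
exactly two points. Agarwal, Nevo, Pach, Pinchasi, Sharir, and
Smorodinsky~\cite{ANPPSS04} proved that pairwise intersecting pseudo-disks
can be stabbed by a constant number of points. We are not aware of an
earlier example that needs more than the four points that suffice for
disks. Our example follows Lemma~\ref{lem:six}: the sites become disks, and
the probes become thin fingers.

Let $B_j$ be the disk with center $\omega^j$ and radius $9/10$. Since
$\sqrt3/2<9/10<1$, these three disks overlap pairwise but have no common
point. Let $A_j$ be the disk with center $\alpha_j=4e^{i\pi/3}\omega^j$ and
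radius $1/4$. Each $A_j$ is disjoint from the other five disks. We draw
nine directed segments:
\begin{itemize}
\item $\sigma_j$ runs from $\alpha_j$ toward $\alpha_{j-1}$ and stops at
distance $1/8$ from it;
\item $\tau_j$ runs from $\alpha_j$ to the point $-\frac35\omega^j$, which
is interior to $B_{j+1}\cap B_{j+2}$; and
\item $\rho_j$ runs from $\omega^j$ toward $\alpha_j$ and stops at distance
$1/8$ from it.
\end{itemize}
Each segment begins at the center of a disk, its \emph{source}. We cut off
the part in the interior of the source, so that the segment now starts on
its boundary. The \emph{targets} of a segment are the disks that contain
its endpoint: $A_{j-1}$ for $\sigma_j$, the two disks $B_{j+1}$ and
$B_{j+2}$ for $\tau_j$, and $A_j$ for $\rho_j$.

\begin{lemma}
\label{lem:segments}
The nine segments are pairwise disjoint. Each of them crosses the boundary
of each of its targets once, transversally, and it avoids every disk that
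is neither its source nor a target.
\end{lemma}

\begin{proof}
A segment starts outside its targets and ends in their interiors, which
gives the claim about crossings. For the other disks, it suffices to
consider $j=0$. We have $\alpha_0=2+2\sqrt3\,i$, $\alpha_1=-4$, and
$\alpha_2=2-2\sqrt3\,i$. The segment $\sigma_0$ lies on the line
$\operatorname{Re}z=2$, which avoids $A_1$ and all disks $B_j$. The
segments $\tau_0$ and $\rho_0$ lie in the quadrant
$\operatorname{Im}z\ge0$, $\operatorname{Re}z\ge-3/5$, so they avoid $A_1$
and $A_2$. The line through $\tau_0$ has distance more than $1.2$ from the
point $1$, so $\tau_0$ avoids $B_0$. On $\rho_0$, we have
$\operatorname{Re}z\ge1$, so $\rho_0$ avoids $B_1$ and $B_2$.

The segments $\sigma_j$ lie on different sides of the triangle
$\alpha_0\alpha_1\alpha_2$ and miss its vertices, while the other six
segments lie in its interior. The points of $\tau_0$ have arguments in
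$(\pi/3,\pi]$, so the segments $\tau_j$ are pairwise disjoint. The points
of $\rho_0$ have arguments in $(0,\pi/3)$, so the segments $\rho_j$ are
pairwise disjoint, and $\rho_0$ avoids $\tau_0$ and $\tau_1$. Finally, the
part of $\tau_2$ with arguments in $[0,\pi/3]$ is a segment whose endpoints
have modulus $3/5$ and $12/23$. Since $|z|\ge1$ on $\rho_0$, the segment
$\rho_0$ also avoids $\tau_2$.
\end{proof}

We now replace each disk by displaced copies, in the spirit
of~\cite{HKMRSSW}. Draw the tangent to the source at the starting point of
each segment. We replace $A_j$ by three distinct nearby disks that touch
both of its tangents; these are homothets of $A_j$ about the point where
the two tangents meet. We replace $B_j$ by two distinct nearby translates
along its single tangent. On each tangent, the copies have distinct points
of tangency, and each of these points belongs to only one copy.

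From each point of tangency, we draw a translate of the corresponding
segment. It leaves the tangent perpendicularly, on the side away from the
copies, so it meets no other copy of its source. If the copies are close
enough to the original disks, then all translated segments are pairwise
disjoint, and they meet the copies of the other disks as described in
Lemma~\ref{lem:segments}. We thicken each segment to a very thin rectangle,
called a \emph{finger}, and we attach it to the copy where it starts.

This gives six groups $\mathcal{A}_j$ and $\mathcal{B}_j$, with three and
two regions each, for a total of $15$ regions. The \emph{body} of a group
is the union of its disks, without the fingers. For close copies and thin
fingers, the following properties hold:
\begin{enumerate}[(i)]
\item the fingers are pairwise disjoint, and a finger meets the body of
another group only if this group comes from one of its targets;
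\item the body of $\mathcal{A}_j$ is disjoint from the other five bodies;
and
\item the bodies of $\mathcal{B}_0$, $\mathcal{B}_1$, and $\mathcal{B}_2$
have no common point.
\end{enumerate}

\begin{theorem}
The $15$ regions are pairwise intersecting pseudo-disks, and no set of four
points stabs all of them.
\end{theorem}

\begin{proof}
Consider two of the regions. If they are in the same group, or if both
belong to $\mathcal{B}_0\cup\mathcal{B}_1\cup\mathcal{B}_2$, then their
circles cross twice, and no finger of one region meets the other region.
Otherwise, their disks are disjoint, and exactly one finger of one region
meets the other region. This finger ends inside the other disk, and each of
its two long sides crosses the boundary once. In both cases, the two
boundaries cross in exactly two points.

Now, assume that a set $Q$ of four points stabs all regions. Suppose first
that, for each $j$, the body of $\mathcal{A}_j$ contains a point
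$q_j\in Q$. By (ii), these three points are distinct. By (i) and (ii), the
point $q_j$ lies in at most one region of $\mathcal{B}_j$, and in no region
of $\mathcal{B}_{j+1}$ or $\mathcal{B}_{j+2}$. Each group $\mathcal{B}_j$
has two regions, so the fourth point of $Q$ must lie in a region from each
of $\mathcal{B}_0$, $\mathcal{B}_1$, and $\mathcal{B}_2$. This is
impossible by (i) and (iii).

Thus, for some $j$, the body of $\mathcal{A}_j$ contains no point of $Q$.
The three regions of $\mathcal{A}_j$ are then stabbed in their fingers, and
this takes three distinct points. By (i), these points lie in no region of
$\mathcal{A}_{j+1}$ or $\mathcal{B}_j$. Hence, the fourth point lies in all
regions of these two groups. As the fingers are pairwise disjoint, it lies
in the body of $\mathcal{A}_{j+1}$ and in the body of $\mathcal{B}_j$,
contradicting (ii).
\end{proof}

\section{Conclusion}

Six clusters, three of them of half size, show that the constant in the
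circle containment problem is at most $2/9$, and hence less than the
conjectured $1/4$. This closes more than two thirds of the gap to the lower
bound $1/2-1/\sqrt{12}$. The exact constant remains open, and we do not
know whether $2/9$ is optimal. The first undecided case is $n=23$, where
Lemma~\ref{lem:count} and Theorem~\ref{thm:main} give
$\Pi(23)\in\{6,7\}$. With two colors, the constant lies between
$1/2-1/\sqrt8$ and $1/6$. For pairwise intersecting pseudo-disks, we have
shown that five stabbing points can be necessary. It would be interesting
to know whether five points are always enough.

\begin{thebibliography}{99}

\bibitem{ANPPSS04}
P.~K. Agarwal, E.~Nevo, J.~Pach, R.~Pinchasi, M.~Sharir, and S.~Smorodinsky.
Lenses in arrangements of pseudo-circles and their applications.
\emph{J. ACM}, 51:139--186, 2004.

\bibitem{BSSU89}
I.~B\'ar\'any, J.~H. Schmerl, S.~J. Sidney, and J.~Urrutia.
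A combinatorial result about points and balls in Euclidean space.
\emph{Discrete Comput. Geom.}, 4:259--262, 1989.

\bibitem{BEOST25}
P.~Bose, G.~Esteban, D.~Orden, R.~Silveira, and T.~Tuttle.
On geodesic disks enclosing many points.
arXiv:2506.06477, 2025.

\bibitem{BET26}
P.~Bose, G.~Esteban, and T.~Tuttle.
Computational aspects of disks enclosing many points.
arXiv:2601.20036, 2026.

\bibitem{BMT26}
P.~Bose, B.~Miraftab, and T.~Tuttle.
Containment problems in convex sets.
arXiv:2611.08835, 2026.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{CHM21}
M.~Claverol, C.~Huemer, and A.~Mart\'inez-Moraian.
On circles enclosing many points.
\emph{Discrete Math.}, 344:112541, 2021.

\bibitem{Danzer86}
L.~Danzer.
Zur L\"osung des Gallaischen Problems \"uber Kreisscheiben in der
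Euklidischen Ebene.
\emph{Studia Sci. Math. Hungar.}, 21:111--134, 1986.

\bibitem{EHSS89}
H.~Edelsbrunner, N.~Hasan, R.~Seidel, and X.~J. Shen.
Circles through two points that always enclose many points.
\emph{Geom. Dedicata}, 32:1--12, 1989.

\bibitem{HKMRSSW}
S.~Har-Peled, H.~Kaplan, W.~Mulzer, L.~Roditty, P.~Seiferth, M.~Sharir, and
M.~Willert.
Stabbing pairwise intersecting disks by five points.
arXiv:1801.03158, 2018.

\bibitem{Hayward89}
R.~Hayward.
A note on the circle containment problem.
\emph{Discrete Comput. Geom.}, 4:263--264, 1989.

\bibitem{HRW89}
R.~Hayward, D.~Rappaport, and R.~Wenger.
Some extremal results on circles containing points.
\emph{Discrete Comput. Geom.}, 4:253--258, 1989.

\bibitem{NU88}
V.~Neumann-Lara and J.~Urrutia.
A combinatorial result on points and circles on the plane.
\emph{Discrete Math.}, 69:173--178, 1988.

\bibitem{Prodromou07}
M.~N. Prodromou.
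A combinatorial property of points and balls, a colored version.
\emph{Discrete Comput. Geom.}, 38:641--650, 2007.

\bibitem{RV09}
P.~A. Ramos and R.~Via\~na.
Depth of segments and circles through points enclosing many points: a note.
\emph{Comput. Geom.}, 42:338--341, 2009.

\bibitem{Stacho81}
L.~Stach\'o.
A Gallai-f\'ele k\"orlet\H{u}z\'esi probl\'ema megold\'asa.
\emph{Mat. Lapok}, 32:19--47, 1981--84.

\bibitem{Urrutia02}
J.~Urrutia.
Open problems in computational geometry.
In \emph{Proc. LATIN 2002}, LNCS 2286, pages 4--11, 2002.

\end{thebibliography}

\end{document}
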